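\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\U}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[$\bigvee$-systems, trilogarithm series and integrality]{Legendre transforms of arbitrary $\bigvee$-systems: trilogarithm series and integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Legendre transformations are known to send the rational solutions of the WDVV equations of types $A$ and $B$ to trigonometric solutions, provided that the direction of the transformation is specially chosen. We show that both restrictions disappear once infinitely many covectors are allowed. Every Legendre transform of every $\bigvee$-system along a constant vector is a cubic plus a convergent sum of trilogarithms, with explicit multiplicities. For all Weyl groups, their restrictions and the deformed classical families, the coefficients satisfy congruences of Gopakumar--Vafa type. In particular the systems $E_7$ and $E_8$, regarded as extensions of $E_6$ and $E_7$, have transforms with multiplicities in $\Z[1/6]$ and $\Z[1/30]$.

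\tableofcontents

\section{Introduction}

\subsection{Background}

A $\bigvee$-system \cite{V} is a finite set $\U$ of covectors, with multiplicities $h_\alpha$, for which
\begin{equation}
F=\frac12\sum_{\alpha\in\U}h_\alpha\,\alpha(z)^2\log\alpha(z)
\label{rational}
\end{equation}
solves the Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations. A second class of solutions, the trigonometric ones \cite{F}, have the form
\begin{equation}
\hat F=\text{cubic}+\sum_\beta \hat h_\beta\,\Li_3\big(e^{\beta(t)}\big).
\label{trig}
\end{equation}
Riley and Strachan \cite{RS} found examples in which a Legendre transformation carries (\ref{rational}) to (\ref{trig}). Stedman and Strachan \cite{SS} extended the classical root systems into one further dimension. They proved that, for suitable parameters, the transforms along the new direction are the almost dual prepotentials of the classical extended affine Weyl groups. They also asked whether there is a direct map from rational to trigonometric systems in general.

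The most general explicit result that we know of is due to Feigin, Kaminski and Strachan \cite{FKS}; see also \cite{K,BFKPS}. It treats the multi-parameter families of types $A$ and $B$ from \cite{CV}, transformed along coordinate directions. These calculations invert the change of variables in closed form. As is pointed out in \cite{FKS}, this cannot always be done.

\subsection{Outline}

We invert the change of variables as a power series instead, near a flag of the configuration. This gives a direct map from (\ref{rational}) to (\ref{trig}) for all systems and all directions, with a sum that is in general infinite. The harder part of the paper concerns the arithmetic of the resulting multiplicities.

\begin{thm}\label{main}
Let $\U$ be a $\bigvee$-system in dimension $l+1\geq2$, with arbitrary complex multiplicities, and let $e$ be any constant vector along which the Legendre transformation is defined.
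\begin{itemize}
\item[(a)] There are independent covectors $\lambda_1,\ldots,\lambda_l$, vanishing on $e$, such that the transform has the form (\ref{trig}), where $\beta\neq0$ runs over their non-negative integer combinations. The sum converges for ${\rm Re}\,\lambda_j(t)\ll0$, and each $\hat h_\beta$ is given by a finite formula.
\item[(b)] Suppose that $\U$ is an irreducible crystallographic root system, a restriction of one, or a member of the deformed families of type $A$ or $B$, and that the parameters and $e$ are rational. Then the coefficients satisfy Gopakumar--Vafa congruences at all primes not dividing an explicit integer $N$. If $l$ explicit normalizing constants are rational, then all $\hat h_\beta$ lie in $\Z[1/N]$.
\end{itemize}
\end{thm}

\noindent The full statements are Theorems \ref{series} and \ref{integral}. Sections 2 and 3 prove (a). Section 4 constructs an integral $p$-adic Frobenius structure for each Weyl group, and Section 5 deduces (b) and gives exceptional examples.

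Two ideas are borrowed from mirror symmetry. The change of variables is handled like a mirror map at a maximally unipotent point \cite{M}. The passage from a Frobenius structure to integrality follows Kontsevich, Schwarz and Vologodsky \cite{KSV}; see also \cite{Vo,BV}. In \cite{KSV} the Frobenius structure comes from the cohomology of a family of Calabi--Yau threefolds. No such family is given here, and we obtain it from the rigidity of the reflection representation.

\subsection{$\bigvee$-systems and Legendre vectors}

Let $V$ be a complex vector space of dimension $l+1$ with a non-degenerate symmetric form $(\,,)$, and let $\alpha^\vee$ be the vector dual to a covector $\alpha$. Let $\U\subset V^*\setminus\{0\}$ be finite. We keep one covector from each pair $\pm\alpha$, but other proportional covectors are allowed. Define self-adjoint operators
\[
M_\alpha(v)=h_\alpha\,\alpha(v)\,\alpha^\vee,\qquad H=\sum_{\alpha\in\U}M_\alpha\log\alpha(z),
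\]
and put $\Omega=dH$. Up to a constant, $H$ is the Hessian of (\ref{rational}).

\begin{defn}
$\U$ is a $\bigvee$-system if $\sum_\alpha M_\alpha=h_\U\,{\rm Id}$ with $h_\U\neq0$, and $\Omega\wedge\Omega=0$.
\end{defn}

\noindent The second condition is the WDVV system for $F$, and is equivalent to the $\bigvee$-conditions of \cite{V}.

\begin{defn}
A vector $e\in V$ is a Legendre vector if the Jacobian of the map $z\mapsto t=H(z)e$ is not identically zero. The Legendre transform $\hat F$ is then defined by $\Hess\hat F(t)=H(z)$.
\end{defn}

\noindent The function $\hat F$ exists locally and solves the WDVV equations \cite{D}. Terms of degree at most two in prepotentials are ignored throughout.

\section{Flags}

An ordered basis $z_1,\ldots,z_{l+1}\in\U$ of $V^*$ defines a flag $\Pi_j={\rm span}\{z_1,\ldots,z_j\}$, with $\Pi_0=0$. Introduce coordinates $x_j$ by
\[
z_j=x_jx_{j+1}\cdots x_{l+1}.
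\]
A covector $\alpha\in\Pi_j\setminus\Pi_{j-1}$ factorizes as
\[
\alpha=a_\alpha\,z_j\,P_\alpha(x_1,\ldots,x_{j-1}),
\]
where $a_\alpha\neq0$ and $P_\alpha$ is a polynomial with $P_\alpha(0)=1$. Put
\[
T_j=\sum_{\alpha\in\U\cap\Pi_j}M_\alpha,\qquad v_j=T_je.
\]
Then $v_{l+1}=h_\U e$ and
\begin{equation}
H=\sum_\alpha M_\alpha\log a_\alpha+\sum_{j=1}^{l+1}T_j\log x_j+\sum_\alpha M_\alpha\log P_\alpha .
\label{Hflag}
\end{equation}

\begin{defn}
The flag is admissible for $e$ if $v_1,\ldots,v_{l+1}$ is a basis of $V$.
\end{defn}

The next lemma shows that nothing is lost by working near an admissible flag. It uses the familiar fact that logarithmic forms are detected by iterated residues (cf.\ \cite{Sz}).

\begin{lem}\label{flaglemma}
A vector $e$ is a Legendre vector if and only if some flag is admissible for it.
\end{lem}

\begin{proof}
Let $\omega=dt^1\wedge\cdots\wedge dt^{l+1}$. By (\ref{Hflag}),
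\[
\omega=\big(\det(v_1,\ldots,v_{l+1})+O(x)\big)\,d\log x_1\wedge\cdots\wedge d\log x_{l+1}.
\]
So an admissible flag forces $\omega\neq0$. The formula also shows that the determinant is, up to sign, the iterated residue of $\omega$ along $z_1=0$, $z_2=0$, and so on.

Conversely, $\omega$ is a constant linear combination of forms $d\log\alpha_1\wedge\cdots\wedge d\log\alpha_{l+1}$. If such a combination has no residue on any hyperplane $\alpha=0$, then it is polynomial and invariant under dilations, hence zero. Thus if $\omega\neq0$ it has a non-zero residue on some hyperplane $z_1=0$. This residue is a combination of the same kind for the restricted covectors. Induction on the dimension gives a flag with non-zero iterated residue.
\end{proof}

Fix an admissible flag and let $\lambda_1,\ldots,\lambda_{l+1}$ be the basis dual to the $v_j$. Note that $\lambda_j(e)=0$ for $j\leq l$. For $v\in V$ put $T(v)=\sum_j\lambda_j(v)T_j$.

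\begin{lem}\label{cubic}
One has $T(v)e=v$ and $T(e)={\rm Id}$, and the form $(T(u)v,w)$ is totally symmetric.
\end{lem}

\begin{proof}
The first two statements follow from the definitions. The coefficient of $d\log x_i\wedge d\log x_j$ in $\Omega\wedge\Omega$ at $x=0$ is $[T_i,T_j]$, so the $T_j$ commute. Hence $T(u)v=T(u)T(v)e=T(v)u$. Finally, $T(u)$ is self-adjoint.
\end{proof}

\section{Legendre transformations and trilogarithm series}

For $1\leq j\leq l+1$ define
\begin{equation}
m_{j\alpha}=\lambda_j(M_\alpha e),\qquad
c_j=\prod_\alpha a_\alpha^{m_{j\alpha}},\qquad
u_j=\prod_\alpha P_\alpha^{m_{j\alpha}},\qquad Q_j=x_ju_j .
\label{data}
\end{equation}
The series $u_j$ involve only $x_1,\ldots,x_l$. The same holds for
\[
B=\sum_\alpha\big(M_\alpha-T(M_\alpha e)\big)\log P_\alpha,\qquad
J=\det\Big(\delta_{ij}+x_i\frac{\partial\log u_j}{\partial x_i}\Big)_{i,j=1}^l .
\]
We identify $\beta\in\Z_{\geq0}^l$ with the covector $\sum\beta_j\lambda_j$ and use multi-index notation.

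\begin{thm}\label{series}
Let $\U$ be a $\bigvee$-system with a flag admissible for $e$. For ${\rm Re}\,\lambda_j(t)\ll0$, $j=1,\ldots,l$, a branch of the Legendre transform along $e$ is
\[
\hat F=\frac16\big(t,T(t)t\big)+\sum_{\beta\in\Z_{\geq0}^l\setminus\{0\}}\hat h_\beta\,\Li_3\big(e^{\beta(t)}\big).
\]
With $\mu$ the M\"obius function, the multiplicities are
\begin{equation}
\hat h_\beta=\sum_{n|\beta}\frac{\mu(n)}{n^3}\,c^{-\beta/n}\,b_{\beta/n},
\label{mobius}
\end{equation}
where, for any $j$ with $\beta_j\neq0$,
\begin{equation}
b_\beta=\frac1{\beta_j^2}\,[x^\beta]\Big\{(v_j,Bv_j)\,J\prod_\alpha P_\alpha^{-\beta(M_\alpha e)}\Big\}.
\label{coefficient}
\end{equation}
Here $[x^\beta]$ denotes the Taylor coefficient.
\end{thm}

\begin{proof}
Applying (\ref{Hflag}) to $e$ gives $e^{\lambda_j(t)}=c_jQ_j$. Since $u_j(0)=1$, the map $(x_1,\ldots,x_l)\mapsto(Q_1,\ldots,Q_l)$ is biholomorphic near $0$. Using $T(v_j)=T_j$, equation (\ref{Hflag}) also gives
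\begin{equation}
\sum_\alpha M_\alpha\log(\alpha/a_\alpha)=\sum_jT_j\log Q_j+B,
\label{HQ}
\end{equation}
that is, $H=\text{constant}+T(t)+B$. By Lemma \ref{cubic}, $T(t)$ is the Hessian of $\frac16(t,T(t)t)$. Hence $B$ is also a Hessian in the variables $t$.

Expand $B=\sum_{\beta\neq0}B_\beta Q^\beta$. The symmetry of third derivatives says that $(B_\beta u,v)\beta(w)$ is totally symmetric. Choosing $w$ with $\beta(w)=1$, we get $(B_\beta u,v)=b_\beta\,\beta(u)\beta(v)$ with $b_\beta=(B_\beta w,w)$. Thus
\begin{equation}
B=\Hess\sum_\beta b_\beta Q^\beta,\qquad (v_j,Bv_j)=\sum_\beta\beta_j^2\,b_\beta Q^\beta .
\label{BQ}
\end{equation}
Write the coefficient of $Q^\beta$ in the last series as a Cauchy integral and change variables from $Q$ to $x$, as in Lagrange--Good inversion \cite{G}. Since $\bigwedge_{j\leq l} d\log Q_j=J\bigwedge_{j\leq l} d\log x_j$ and $u^\beta=\prod P_\alpha^{\beta(M_\alpha e)}$, this gives (\ref{coefficient}).

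Finally $Q^\beta=c^{-\beta}e^{\beta(t)}$ and $\Li_3(q)=\sum q^n/n^3$, so (\ref{mobius}) is M\"obius inversion. The $b_\beta$ grow at most exponentially, hence so do the $\hat h_\beta$, and the sum converges in the stated region.
\end{proof}

\noindent Together with Lemma \ref{flaglemma} this proves Theorem \ref{main}(a).

\begin{example}\label{typeA}
The deformed family of type $A$ consists of the covectors $z^i-z^j$, $0\leq i<j\leq l+1$, with multiplicities $k_ik_j$, on the hyperplane $\sum k_iz^i=0$ with metric $\sum k_i(dz^i)^2$. Here $k_i\neq0$ and $h_\U=\sum k_i\neq0$.

Take $z_j=z^0-z^j$, and define $e$ by $z_j(e)=1$ for all $j$. The remaining covectors $\alpha=z_j-z_i$, $i<j$, vanish on $e$, so $c_j=1$ and $Q_j=x_j$. For such $\alpha$ one finds $\alpha(v_n)=-k_0$ if $i\leq n<j$, and $\alpha(v_n)=0$ otherwise. So the flag is admissible, and with $\beta_{ij}=\lambda_i+\cdots+\lambda_{j-1}$ we have $\alpha=-k_0\beta_{ij}$ and $P_\alpha=1-Q^{\beta_{ij}}$. The series terminates:
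\[
\hat F=\frac16(t,T(t)t)-k_0^2\sum_{1\leq i<j\leq l+1}k_ik_j\Li_3\big(e^{\beta_{ij}(t)}\big).
\]
This is the type $A$ transform found in \cite{RS,SS,FKS}.
\end{example}

\begin{example}
Let $\U=\{z_1,z_2,z_2-z_1\}$ and let $e$ be generic. Then $Q_1=x_1(1-x_1)^m$ and $(v_1,Bv_1)=C\log(1-x_1)$ for some constants $m$ and $C$. Hence
\[
b_n=-\frac{C}{n^3}\binom{(m+1)n-1}{n-1}.
\]
The previous example is the case $m=0$. Coefficients of this form are known from the mirror symmetry of local curves \cite{FJ}.
\end{example}

\section{Frobenius structures for Weyl groups}

In this section $\U$ is half of an irreducible reduced crystallographic root system $R$ of rank $r\geq2$, with Weyl group $W$. The squared lengths of the roots are normalized to lie in $\{1,2,4,6\}$. Fix a prime $p\geq5$, with $p\geq7$ if $R=E_8$, and $W$-invariant multiplicities $h_\alpha\in\Q\cap\Z_p$. Then
\[
M_\alpha=\eta_\alpha(1-s_\alpha),\qquad \eta_\alpha=\tfrac12h_\alpha(\alpha,\alpha)\in\Z_p,
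\]
where $s_\alpha$ is the reflection. These operators preserve the $\Z_p$-span $E$ of the coroots, and $(E,E)\subset\Z_p$. Put $\Lambda=\Z_p[\kappa]/(\kappa^4)$.

\subsection{The wonderful model}

The prime $p$ is good for $R$, so the index of a full-rank sublattice of $\Z R$ spanned by roots is prime to $p$ \cite[I.4]{SpSt}. Thus any ordered basis $z=(z_1,\ldots,z_r)$ of roots is a basis of $\Z_pR$. It follows that $a_\alpha\in\Z_p^\times$ and $P_\alpha\in\Z_p[x]$, and that the mirrors have the same intersection lattice modulo $p$ as over $\Q$.

The construction of De Concini and Procesi \cite{DP} therefore applies over $\Z_p$. Blow up all intersections of mirrors in $\mathbb{P}^{r-1}$, in order of increasing dimension. The result is a smooth projective $\Z_p$-scheme $X$ with an action of $W$, covered by the charts
\[
X_z={\rm Spec}\ \Z_p[x_1,\ldots,x_{r-1}]\big[\textstyle\prod_\alpha P_\alpha^{-1}\big].
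\]
As $X$ comes from projective space by blowing up smooth centres,
\begin{equation}
H^0(X,\cO_X)=\Z_p,\qquad H^1(X,\cO_X)=0.
\label{vanishing}
\end{equation}
Let $D_\alpha$ be the proper transform of the mirror $\alpha=0$. In a chart with $z_1=\alpha$ it is given by $x_1=0$. Let $\mathcal{L}$ be the locally free sheaf of dilation-invariant logarithmic one-forms, with basis $d\log x_1,\ldots,d\log x_r$ on $X_z$. We work on the $p$-adic completion of $X$, which has the same coherent cohomology as $X$.

\subsection{Frobenius lifts}

Let $\cO$ be either the completed ring of an affine open subset of $X_z$, or $\Z_p[[x_1,\ldots,x_{r-1}]]$. A \emph{lift} is a continuous $\Z_p$-algebra endomorphism $\varphi$ of $\cO[x_r^{\pm1}]$ with $\varphi(x_j)\in x_j^p(1+p\cO)$ for all $j$. For a lift define
\[
g_\alpha^\varphi=\frac1p\log\frac{\varphi(\alpha)}{\alpha^p}\in\cO,\qquad
G^\varphi=\sum_{\alpha\in\U} M_\alpha g^\varphi_\alpha,\qquad
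\Omega^\varphi=\frac1p\varphi^*\Omega=\Omega+dG^\varphi .
\]
Since $p$ is odd, these do not depend on the signs of the roots. The following lemma is the usual Taylor comparison between two lifts (cf.\ \cite{Fa}).

\begin{lem}\label{taylor}
To two lifts $\varphi,\varphi'$ one can attach $\Gamma_{\varphi'\varphi}\in\End(E)\otimes\cO\otimes\Lambda$ with
\[
\Gamma_{\varphi'\varphi}=1+\kappa(G^{\varphi'}-G^\varphi)+O(\kappa^2),\qquad
d\Gamma_{\varphi'\varphi}=\kappa\big(\Omega^{\varphi'}\Gamma_{\varphi'\varphi}-\Gamma_{\varphi'\varphi}\Omega^\varphi\big),
\]
and $\Gamma_{\varphi''\varphi'}\Gamma_{\varphi'\varphi}=\Gamma_{\varphi''\varphi}$. The construction is independent of the chart and is $W$-equivariant.
\end{lem}

\begin{proof}
Write $\varphi'(x_j)=\varphi(x_j)\exp(p\delta_j)$ with $\delta_j\in\cO$, and let $\theta_j=x_j\partial/\partial x_j$. The system $dS=(\kappa/p)\Omega S$ is integrable. Its solutions satisfy $\theta^\nu S=\Theta_\nu S$, where $\Theta_\nu$ is a polynomial in $\kappa/p$ of degree at most $|\nu|$ with coefficients in $\End(E)\otimes\cO$. Set
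\begin{equation}
\Gamma_{\varphi'\varphi}=\sum_{\nu\in\Z_{\geq0}^r}\frac{p^{|\nu|}\delta^\nu}{\nu!}\,\varphi(\Theta_\nu).
\label{Gamma}
\end{equation}
The coefficient of $\kappa^i$ in the $\nu$-th term is an integral multiple of $p^{|\nu|-i}/\nu!$, where $i\leq\min(|\nu|,3)$. If $|\nu|<p$, this number is integral because $\nu!$ is a unit. If $|\nu|\geq p\geq5$, its valuation is at least $|\nu|-3-(|\nu|-1)/4$, which is positive and tends to infinity. So the series converges and is integral.

Let $y$ be a $p$-adic point of the domain with all $x_j(y)\neq0$. Consider the polydisc about $\varphi(y)$ on which every ratio $\alpha/\alpha(\varphi(y))$ is congruent to $1$ modulo the maximal ideal. It contains $\varphi'(y)$. Modulo $\kappa^4$ a fundamental solution $S$ is obtained by three integrations, so it converges on this polydisc. By Taylor's formula in the variables $\log x_j$,
\[
\Gamma_{\varphi'\varphi}(y)=S(\varphi'(y))\,S(\varphi(y))^{-1}.
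\]
All the remaining statements follow from this expression, since $S=1+\kappa H/p+O(\kappa^2)$ up to a constant right factor and $d(\varphi^*S)=\kappa\,\Omega^\varphi\varphi^*S$.
\end{proof}

\subsection{Construction of the Frobenius structure}

\begin{thm}\label{frobenius}
For every ordered basis of roots and every lift $\psi$ over $\cO=\Z_p[[x_1,\ldots,x_{r-1}]]$, there is $\Phi=1+\kappa\Phi_1+\kappa^2\Phi_2+\kappa^3\Phi_3\in\End(E)\otimes\cO\otimes\Lambda$ with
\begin{equation}
d\Phi=\kappa\big(\Omega\,\Phi-\Phi\,\Omega^\psi\big),\qquad\Phi_1=-G^\psi .
\label{Phi}
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: gluing.} Each chart carries the lift $\varphi_z:z_j\mapsto z_j^p$. The coordinates of any chart are roots or ratios of roots, so on $X_z\cap X_{z'}$ both $\varphi_z$ and $\varphi_{z'}$ are lifts. By Lemma \ref{taylor}, the connections $d-\kappa\Omega^{\varphi_z}$ on $E\otimes\cO_X\otimes\Lambda$ glue to a locally free $\cO_X\otimes\Lambda$-module $\cE$ with a connection $\nabla:\cE\to\cE\otimes\mathcal{L}$. The group $W$ permutes the charts and their lifts, so it acts on $(\cE,\nabla)$.

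The four graded pieces $\kappa^i\cE/\kappa^{i+1}\cE$ are all $E\otimes\cO_X$. By (\ref{vanishing}), a basis of $E$ lifts to global sections of $\cE$. Hence $\cE=\cE_0\otimes\cO_X$, where $\cE_0=H^0(\cE)$ is a free $\Lambda$-module with $\cE_0/\kappa\cE_0=E$. (This way of trivializing a unipotent bundle goes back to \cite{De}.) We obtain a representation $\rho$ of $W$ on $\cE_0$ which deforms the reflection representation $E$.

\smallskip
\emph{Step 2: the residues.} Take a chart with $z_1=\alpha$ and let $z'=s_\alpha z$. Then $z_1=-z_1'$, and for $j\geq2$ the root $z_j$ differs from $z_j'$ by a multiple of $z_1'$. So $\varphi_{z'}(z_j)/z_j^p=1$ on $D_\alpha$ for all $j$. The functions $\delta_j$ in (\ref{Gamma}) therefore vanish on $D_\alpha$, and $\Gamma_{\varphi_{z'}\varphi_z}=1$ there.

It follows that, in the frame belonging to $X_z$, the element $s_\alpha$ acts on $\cE|_{D_\alpha}$ by the reflection matrix. In the same frame the residue of $\nabla$ is $-\kappa\eta_\alpha(1-s_\alpha)$. In the global frame the residue is therefore $-\kappa\eta_\alpha(1-\rho(s_\alpha))$. We claim that
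\begin{equation}
\nabla=d-\kappa\sum_{\alpha\in\U}\eta_\alpha\big(1-\rho(s_\alpha)\big)\,d\log\alpha .
\label{nabla}
\end{equation}
Indeed, the entries of the difference of the two sides are global sections of $\mathcal{L}$, hence algebraic, and they have no residues on the mirrors. They are thus polynomial one-forms on $V$ invariant under dilations, and so vanish.

\smallskip
\emph{Step 3: rigidity.} Let $s_1,\ldots,s_r$ be the simple reflections. The $(-1)$-eigenspace of $\rho(s_i)$ is free of rank one. Choose a generator $w_i$ which lifts the $i$-th simple coroot. The $w_i$ form a basis of $\cE_0$, and
\[
\rho(s_i)w_j=w_j-C'_{ij}w_i,
\]
where $C'_{ij}\in\Lambda$ lifts the Cartan integer $C_{ij}$. If $s_i$ and $s_j$ are distinct and commute, then $\rho(s_i)$ preserves $\Lambda w_j$, so $C'_{ij}=0$.

If they do not commute, consider the trace of $\rho(s_is_j)$, which is $r-4+C'_{ij}C'_{ji}$. In characteristic zero the trace of an element of finite order is unchanged by a nilpotent deformation. So $C'_{ij}C'_{ji}=C_{ij}C_{ji}\in\{1,2,3\}$, which is a unit. The Dynkin diagram is a tree, so we can rescale the $w_i$ by elements of $1+\kappa\Lambda$ to obtain $C'=C$.

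This identifies $\cE_0$ with $E\otimes\Lambda$ equivariantly, and (\ref{nabla}) becomes $d-\kappa\Omega$. Let $\Phi_z$ be the matrix passing from the frame of $X_z$ to the global frame. It is integral, equals $1$ modulo $\kappa$, and satisfies the differential equation in (\ref{Phi}) for the lift $\varphi_z$.

\smallskip
\emph{Step 4: normalization.} On overlaps $\Phi_z=\Phi_{z'}\Gamma_{\varphi_{z'}\varphi_z}$. So the matrices $(\Phi_z)_1+G^{\varphi_z}$ glue to a global, hence constant, matrix. It commutes with $W$ and is therefore a scalar $\xi$. After multiplying by $1-\kappa\xi$ we have $(\Phi_z)_1=-G^{\varphi_z}$. Now expand at $x=0$ and put $\Phi=\Phi_z\Gamma_{\varphi_z\psi}$.
\end{proof}

\section{Integrality of the multiplicities}

\begin{defn}
A $\bigvee$-system is of Weyl type if it is one of the following, with rational parameters.
\begin{itemize}
\item[(i)] A restriction \cite{FV} of a root system $R$ as in Section 4, with $W$-invariant multiplicities. Here $L$ is an intersection of mirrors, possibly the whole space. The system consists of the non-zero restrictions $\gamma$ of roots to $L$, up to sign, with $h_\gamma=\sum_{\alpha\in R,\ \alpha|_L=\gamma}h_\alpha$.
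\item[(ii)] The family of type $A$ in Example \ref{typeA}.
\item[(iii)] The family of type $B$, with metric $\sum k_i(dz^i)^2$ and covectors $z^i$, $2z^i$ and $z^i\pm z^j$ $(i<j)$. Their multiplicities are $(s+2)k_i$, $\frac12k_i(k_i-1)$ and $k_ik_j$.
\end{itemize}
\end{defn}

\noindent Merging $z^i$ with $2z^i$ in (iii) gives the multiplicity $k_i(s+2k_i)$ used in \cite{SS}. Merging would only translate $t$, but we keep the two apart because the constants $c_j$ depend on it. The class contains the classical extended systems of \cite{SS} with rational parameters. It also contains the extension of $F_4$ described there, which is the restriction $(E_8,A_1^3)$.

Let $e$ be a rational Legendre vector and fix an admissible flag. Choose the signs of the covectors so that $a_\alpha>0$. Call a prime $p$ \emph{excluded} if $p\leq3$, if $p=5$ and $R=E_8$, or if $p$ divides the denominator of one of the following:
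\begin{itemize}
\item[-] a parameter, that is, a multiplicity of $R$ or one of the $k_i$ and $s$;
\item[-] a coordinate of $e$, taken in the basis of simple coroots in case (i) and in the coordinates $z^i$ otherwise;
\item[-] an exponent $m_{j\alpha}$ in (\ref{data}).
\end{itemize}
Let $N$ be the product of the excluded primes. For $p\nmid N$ the $a_\alpha$ are $p$-adic units, and we put
\[
\varepsilon_j=\prod_\alpha\big(a_\alpha^{p-1}\big)^{m_{j\alpha}}\in1+p\Z_p .
\]

\begin{thm}\label{integral}
Let $\U$ be of Weyl type and let $p\nmid N$. Then for all $\beta\neq0$
\begin{equation}
b_\beta-p^{-3}\,\varepsilon^{\beta/p}\,b_{\beta/p}\in\Z_p ,
\label{congruence}
\end{equation}
where the second term is omitted if $p\nmid\beta$. Consequently $\hat h_\beta\in\Z_p$ under every embedding of $\Q(c_1,\ldots,c_l)$ into $\Q_p$. In particular, if $c_1,\ldots,c_l$ are rational then
\[
\hat h_\beta\in\Z[1/N]\qquad\text{for all }\beta .
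\]
\end{thm}

We prove (\ref{congruence}) first for restrictions and then for the two families, and finally deduce the statements about $\hat h_\beta$.

\subsection{Root systems and their restrictions}

Take a basis of roots for the annihilator of $L$, followed by roots restricting to $z_1,\ldots,z_{l+1}$. Write the coordinates of this chart as $y_1,\ldots,y_\sigma,x_1,\ldots,x_{l+1}$. On $y=0$ the $x_j$ are the flag coordinates of $\U$.

Since $m_{j\gamma}\in\Z_p$, the series $u_j$ have coefficients in $\Z_p$. Hence $\Z_p[[x_1,\ldots,x_l]]=\Z_p[[Q_1,\ldots,Q_l]]$. Define
\[
\psi(y_i)=y_i^p,\qquad\psi(Q_j)=\varepsilon_jQ_j^p\quad(1\leq j\leq l+1).
\]
Then $\psi(u_j)\equiv u_j^p$ modulo $p$ and $\psi(x_j)=x_j^p\,\varepsilon_ju_j^p/\psi(u_j)$, so $\psi$ is a lift. Let $\Phi$ be given by Theorem \ref{frobenius} and put $G=G^\psi$. From now on we set $y=0$ and discard the $d\log y_i$ components of all forms. Equation (\ref{Phi}) continues to hold.

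If a root $\alpha$ vanishes on $L$, then $M_\alpha$ annihilates $L$. The roots with a given restriction $\gamma\neq0$ are permuted by the reflections fixing $L$ pointwise. So the sum of their $M_\alpha$ preserves $L$, and it acts there as $M_\gamma$. Thus $\Omega$ and $G$ preserve $L$ and restrict to the corresponding objects of $\U$. In particular
\[
\Omega e=dt=\sum_jv_j\,d\log Q_j .
\]

Consider the series
\[
f=\sum_\beta b_\beta Q^\beta-p^{-3}\sum_\beta b_\beta\,\varepsilon^\beta Q^{p\beta}.
\]
Statement (\ref{congruence}) says that $f$ has coefficients in $\Z_p$. Applying $p^{-1}\psi-1$ to (\ref{HQ}) and using (\ref{BQ}) gives
\[
G|_L=G_0-\Hess f,\qquad
G_0=\frac1p\Big(\sum_jT_j\log\varepsilon_j-\sum_\gamma M_\gamma\log a_\gamma^{p-1}\Big).
\]
Now $G_0e=0$ by the definition of $\varepsilon_j$, and $(\Hess f)e=0$ because $\beta(e)=0$. Hence
\[
Ge=0,\qquad\Omega^\psi e=\Omega e=dt .
\]

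The coefficient of $\kappa^2$ in (\ref{Phi}) is $d\Phi_2=-\Omega G+G\Omega^\psi$. Apply this equation and its adjoint to $e$. Since $G$, $\Omega$ and $\Omega^\psi$ are self-adjoint, we obtain
\[
d(\Phi_2e)=G\,dt=G_0\,dt-d(\grad f),\qquad d(\Phi_2^*e)=-G\,dt .
\]
In the differential of a power series, the coefficient of $d\log Q_j$ has no constant term. Therefore $G_0\,dt=0$, and
\[
\Phi_2e-\Phi_2^*e=-2\grad f+w
\]
for a constant vector $w$. The coefficient of $\kappa^3$ in (\ref{Phi}) now gives
\[
d(e,\Phi_3e)=(\Omega e,\Phi_2e)-(\Phi_2^*e,\Omega^\psi e)=-2\,df+(w,dt).
\]
The last term vanishes for the same reason as before. So $(e,\Phi_3e)=-2f+\text{constant}$. The left-hand side has coefficients in $\Z_p$, because $\Phi_3$ is integral, $e\in E$ and $(E,E)\subset\Z_p$. This proves (\ref{congruence}) in case (i).

\subsection{The deformed families of type $A$ and $B$}

Suppose first that the $k_i$ are integers greater than $1$, with sum $K$. Then (ii) is the restriction of $A_{K-1}$, with multiplicity $1$, to the subspace on which the coordinates are equal in blocks of sizes $k_i$. In the same way (iii) is a restriction of $B_K$, with multiplicity $1$ on long roots and $s+2$ on short roots. So (\ref{congruence}) holds for these parameters. It is important here that the condition $p\geq5$ does not depend on $K$.

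In general, approximate the $k_i\in\Z_p$ by such integers $k_i'$ in the $p$-adic topology. In type $B$ keep $e$ and $s$ fixed. In type $A$ replace $e$ by
\[
e'=e-\frac{\sum k_i'e^i}{\sum k_i'}\,(1,\ldots,1),
\]
which tends to $e$. The $a_\alpha$ and $P_\alpha$ do not depend on the parameters. By (\ref{data}) and (\ref{coefficient}), $m_{j\alpha}$ and $b_\beta$ are rational functions of the parameters and $e$, regular where the flag is admissible. The $\varepsilon_j$ depend continuously on the $m_{j\alpha}$.

Since $\Z_p$ is open in $\Q_p$, the prime $p$ is not excluded for close enough approximations. Since $\Z_p$ is closed, (\ref{congruence}) passes to the limit.

\subsection{From congruences to multiplicities}

Suppose that $c_1,\ldots,c_l\in\Q_p$, and let $n_0$ be a common denominator of the $m_{j\alpha}$ which is prime to $p$. Then $c_j$ is a unit. The elements $c_j^{p-1}$ and $\varepsilon_j$ of $1+p\Z_p$ have the same $n_0$-th power, so they are equal. With $\tilde b_\beta=c^{-\beta}b_\beta$, the congruence becomes $\tilde b_\beta-p^{-3}\tilde b_{\beta/p}\in\Z_p$. By (\ref{mobius}),
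\[
\hat h_\beta=\sum_{n|\beta,\ p\nmid n}\frac{\mu(n)}{n^3}\Big(\tilde b_{\beta/n}-p^{-3}\,\tilde b_{\beta/(pn)}\Big)\in\Z_p .
\]
This completes the proof of Theorem \ref{integral}. \qed

\subsection{Exceptional examples}

We identify vectors with covectors and write $e_i$ for the standard basis vectors. By Lemma \ref{cubic},
\begin{equation}
(v_j,Bv_j)=\sum_\alpha h_\alpha\big(\alpha(v_j)^2-\alpha(e)\,\alpha(T_jv_j)\big)\log P_\alpha .
\label{practical}
\end{equation}

\begin{example}
Take $G_2$ with simple roots $\alpha_1,\alpha_2$ of squared lengths $2,6$ and multiplicities $1,\frac13$. Let $\alpha_1(e)=1$ and $\alpha_2(e)=0$, and take $z_1=-\alpha_1$, $z_2=3\alpha_1+2\alpha_2$. Then $\lambda_1=-\alpha_2/3$ and $c_1=1$. With $x=x_1$,
\[
Q_1=\frac{x(1-3x)}{1+x},\qquad (v_1,Bv_1)=3\log\frac{(1+x)(1+3x)}{(1-x)(1-3x)} .
\]
For $n=1,\ldots,5$ this gives $n^3b_n=24,\ 192,\ 2184,\ 26112,\ 324024$, and so
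\[
\hat h_n=24,\ 21,\ 80,\ 405,\ 2592 .
\]
The divisibility of $324024-24$ by $5^3$ is an instance of (\ref{congruence}).
\end{example}

\begin{example}
Realize $E_7$ in $\{z\in\mathbb{C}^8:\sum z^i=0\}$, with roots $z^i-z^j$ and the sums of four distinct coordinates, and with $h_\alpha=1$. Let $e=e_1+e_8-\frac14\sum e_i$. The roots vanishing on $e$ form $E_6$. So this is an extension of $E_6$ by its orbit of $27$ weights, and $e$ is the extended direction.

Take $z_j=z^{j+1}-z^1$ for $j\leq6$ and $z_7=z^1+z^2+z^3+z^8$. Then
\[
v_j=\sum_{i=2}^{j+1}(e_1-e_i)\quad(j\leq6),\qquad v_7=18e .
\]
The vectors $v_1,\ldots,v_6,e$ span a sublattice of index $3$ in the weight lattice. So the flag is admissible and $N=6$. We have $a_\alpha=1$ except for the roots $z^8-z^i$. These have $a_\alpha=2$, and the sum of their $M_\alpha e$ is $8e-v_6$. Hence $(c_1,\ldots,c_6)=(1,\ldots,1,\frac12)$, and
\[
\hat h_\beta\in\Z[1/6]\qquad\text{for all }\beta\in\Z_{\geq0}^6\setminus\{0\}.
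\]

To find the multiplicities on the ray through $\lambda_6=z^1+\cdots+z^6+\frac23z^8$, set $x_1=\cdots=x_5=0$ and $x_6=2\zeta$. Then $P_\alpha=1+2\zeta$ for $15$ roots, $P_\alpha=1+\zeta$ for $6$ roots, and $P_\alpha=1$ for the rest. Formulae (\ref{data}) and (\ref{practical}) give
\[
q=e^{\lambda_6(t)}=\zeta(1+2\zeta)^{-10/3}(1+\zeta)^{-5/3},\qquad
(v_6,Bv_6)=30\log(1+2\zeta)+6\log(1+\zeta).
\]
The first multiplicities $\hat h_{n\lambda_6}$ are $66$, $227/2$ and $5390/9$.

Infinitely many of them are non-zero. Otherwise
\[
q\frac{d}{dq}(v_6,Bv_6)=\frac{18\zeta(11+12\zeta)}{3-16\zeta-24\zeta^2}
\]
would be a rational function of $q$. At the roots of the denominator $dq/d\zeta$ has a simple zero, so the poles there would have even order in $\zeta$. But they are simple.
\end{example}

\begin{example}
Realize $E_8$ in $\{z\in\mathbb{C}^9:\sum z^i=0\}$, with roots $z^i-z^j$ and plus or minus the sums of three distinct coordinates, and with $h_\alpha=1$. It is an extension of $E_7$ in the direction $e=e_1-e_9$.

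Take $z_j=z^{j+1}-z^1$ for $j\leq7$ and $z_8=-(z^1+z^2+z^3)$. Then $v_j=\sum_{i=2}^{j+1}(e_1-e_i)$ for $j\leq7$, and $v_8=30e$. The vectors $v_1,\ldots,v_7,e$ span the lattice $A_8$, which has index $3$, so $N=30$. Here $a_\alpha\in\{1,2,3\}$. The sums of $M_\alpha e$ over the roots with $a_\alpha=2$ and $a_\alpha=3$ are $14e-v_7$ and $9e-v_7$. Hence $(c_1,\ldots,c_7)=(1,\ldots,1,\frac16)$, and all $\hat h_\beta$ lie in $\Z[1/30]$.
\end{example}

\section{Conclusions}

Theorem \ref{series} gives a direct map from rational to trigonometric solutions, as asked for in \cite{SS}, provided that infinite configurations are admitted on the trigonometric side. It needs no small orbit, superpotential or special direction. The example of $E_7$ shows that infinite configurations do occur, even along an extended direction.

We have not determined for which pairs $(\U,e)$ the series terminates. In particular we make no claim that the almost dual prepotentials of the exceptional extended affine Weyl groups arise in this way.

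The proof of Theorem \ref{integral} uses the Weyl group in an essential way. We do not know whether (\ref{congruence}) holds for every rational member of the family $G_3(t)$, which extends $G_2$ in \cite{SS}, or what form it should take for $H_3$ and $H_4$. It would also be interesting to know whether the numbers $\hat h_\beta$ for the exceptional groups count anything, as the comparison with local curves suggests.

\end{document}
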